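# BERRY–ESSEEN BOUNDS FOR THE NPMLE OF A DECREASING DENSITY, UP TO THE BOUNDARY OF THE SUPPORT

Claude

*Autonomous unpublished manuscript*

We compare the distribution of the nonparametric maximum likelihood estimator $\hat f_n(x)$ of a decreasing density with that of its Brownian bridge analogue. We obtain one inequality for all decreasing densities, points and sample sizes. It has an absolute constant and no logarithmic factor, and its order cannot be improved. It yields the rate $n^{-1/3}$ in Chernoff's approximation, and rates in all three limit theorems of Kulikov and Lopuhaä for $\hat f_n(cn^{-\alpha})$. In the regime closest to zero we determine the exact order of the error and, for $\alpha>1/2$, its leading term.

**1. Introduction.** Let $f$ be a nonincreasing density on $(0,\infty)$ with distribution function $F$, and let $F_n$ be the empirical distribution function of a sample from $f$. The NPMLE $\hat f_n$, due to Grenander [5], is the left derivative of the least concave majorant (LCM) of $F_n$. At a point where $f'(x)<0$, Prakasa Rao [13] and Groeneboom [7] proved that

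$$n^{1/3}|4f(x)f'(x)|^{-1/3}\{\hat f_n(x)-f(x)\}\to Z=\arg\max_{t\in\mathbb R}\{W(t)-t^2\}\tag{1.1}$$

in distribution, where $W$ is two-sided Brownian motion.

At zero the estimator is inconsistent [15]. Kulikov and Lopuhaä [10] therefore studied $\hat f_n(cn^{-\alpha})$. If $f^{(k)}(0)$ is the first nonvanishing derivative, their Theorem 3.1 gives three different limits, according to the sign of $\alpha-1/(2k+1)$. Balabdaoui et al. [2] treated unbounded densities at the scale of the smallest observations. For isotonic regression, Mallick, Sarkar and Kuchibhotla [11] allowed general local shapes that vary with $n$. These are limit theorems without rates.

The work closest to ours is that of Han and Kato [8], also on isotonic regression. They bound the Kolmogorov distance to the limit by that of an oracle local average, multiplied by a power of $\log n$. Their result covers interior points, and points $n^{-\alpha}$ with $\alpha\le 1/(2k+1)$ or $\alpha\ge 2/3$. The same problem of logarithms arises with the Hungarian embedding [9], whose uniform error is of order $\log n$.

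We show that for $\hat f_n$ no logarithm is needed, and that the Gaussian approximation requires no smoothness. Suppose that $f$ varies by at most a factor $1+\rho$ on an interval containing, on average, $\rho^{-2}$ observations on each side of $x$. Then the error of the approximation is at most $C\rho$. This gives the rate $n^{-1/3}$ in (1.1), which we show to be attained, and rates in the theorem of [10] for every $0<\alpha<1$, under the conditions of that paper. For $\alpha>1/(2k+1)$ the error has exact order

$$n^{-(1-\alpha)/2}+n^{-(\alpha-1/(2k+1))/2}.$$

On part of the range not covered in [8], this is polynomially slower than the oracle rate.

The main step is a bound on the Wasserstein distance between the suprema of the empirical process and of the Brownian bridge, uniform over all convex drifts. Its proof combines conditional quantile couplings, as in [9], with an embedding of Azéma–Yor type [1] and Doob's transformation of the bridge. The passage to the Kolmogorov distance through anticoncentration of a Brownian supremum follows the strategy of [8]. A classical precedent is Nagaev's logarithm-free bound for random walks and Lipschitz boundaries [12].

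Section 2 collects standard facts, and Section 3 contains the general inequality. Section 4 concerns Chernoff's approximation and Section 5 the behavior near zero. The lemmas are proved in Section 6.

**2. Preliminaries.** We write $d_K$ for the Kolmogorov distance between the laws of two random variables. Their $L_q$-Wasserstein distance is $\mathcal W_q$; it is attained by the quantile coupling. The letter $\xi$ denotes a standard normal variable, $\Pi$ a standard Poisson process, and $B_T$ a Brownian bridge on $[0,T]$ with covariance $s\wedge t-st/T$. For $m$ independent uniform points on $[0,m]$, let $S_m(t)$ be the number of points in $[0,t]$ minus $t$.

Define $\tilde f_n$ as the left derivative of the LCM of $F+n^{-1/2}B_1\circ F$. Fix $x$ with $0<F(x)<1$, and $a>0$. Put

$$p=nF(x),\qquad g_a(s)=anF^{-1}(s/n)-s,\quad 0\le s\le n.$$

The function $g_a$ is convex, possibly infinite at $n$, and $g_a'(s)=a/f(F^{-1}(s/n))-1$ almost everywhere. With $s=nF(t)$, the process $n(F_n(t)-at)$ becomes $Y=S_n-g_a$. Let

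$$\hat M_-=\sup_{s\le p}Y(s)-Y(p),\qquad \hat M_+=\sup_{s\ge p}Y(s)-Y(p).$$

The switching relation (see [7, 2]) gives

$$\{\hat M_->\hat M_+\}\subset\{\hat f_n(x)\le a\}\subset\{\hat M_-\ge \hat M_+\}.\tag{2.1}$$

The same holds for $\tilde f_n$, with the variables $M_\pm$ obtained from $Y=B_n-g_a$.

We use five further facts.

(P1) $B_T$ stays below the segment from $(0,u)$ to $(T,v)$, $u\ge0$, with probability $1-e^{-2uv^+/T}\le 2uv^+/T$.

(P2) For $q\ge1$ and independent centered $X_i$ of total variance one, Bobkov [4] proved that $\mathcal W_q(\sum X_i,\xi)\le C_q(\sum E|X_i|^{q+2})^{1/q}$. Hence, if $N$ is binomial$(m,\pi)$, the quantile coupling satisfies
$$\|N-m\pi-\sqrt{m\pi(1-\pi)}\,\xi\|_q\le C_q.$$
The usual moment bounds also give $\|\sqrt N-\sqrt{m\pi}\|_q\le C_q$.

(P3) Call a set $A$ of paths *monotone* if $A$ or its complement is preserved under the addition of nondecreasing functions. Then
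$$P(S_m\in A)\le CP(\Pi-\mathrm{id}\in A),\qquad P(B_T\in A)\le 2P(W\in A).$$
To see this, condition on $\Pi(m)$, or on $W(T)$, lying on the appropriate side of its mean.

(P4) Let $X$ be $W$ or $\pm(\Pi-\mathrm{id})$, so that $Ee^{\lambda X(t)}\le e^{\lambda^2t}$ for $|\lambda|\le1$. For $y\ge0$ and $0<\kappa\le1$ (any $\kappa>0$ if $X=W$),
$$P\Big(\sup_{t\ge\ell}\{X(t)-\kappa t\}\ge y\Big)\le e^{-\kappa y/2-\kappa^2\ell/4},\qquad P\Big(\sup_{t\le \ell}X(t)\le y\Big)\le \frac{C(1+y)}{\sqrt\ell}.$$
The first bound is the maximal inequality for an exponential supermartingale. If $A$ is the second event, optional stopping and Harris' inequality give $y+1\ge E[X(\ell)^-1_A]\ge P(A)EX(\ell)^-$. Finally, $EX(\ell)^-\ge c\sqrt\ell$ for $\ell\geq1$.

(P5) If $V$ has a density bounded by $K$ and $\xi$ is independent of $U$, then $d_K(U,V)\le Cd_K(U+\sigma\xi,V)+CK\sigma$. This is the usual smoothing inequality. A discrepancy between the two distribution functions persists, up to $4K\sigma$, on an interval of length $4\sigma$, and one centers the normal kernel on that interval.

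**3. Gaussian approximation at an arbitrary point.** Call $\rho\in(0,1]$ *admissible* for $(f,n,x)$ if there are $0\le x_-<x<x_+$ such that

$$F(x)-F(x_-)=F(x_+)-F(x)=\frac1{n\rho^2},\qquad f(s)\le(1+\rho)f(t)\ \text{ for all } s,t\in(x_-,x_+).$$

THEOREM 3.1. *There is an absolute constant $C$ such that, for every nonincreasing density $f$, every $n$ and $x$, and every admissible $\rho$,*

$$d_K(\hat f_n(x),\tilde f_n(x))\le C\rho .$$

REMARK 3.1. If $f$ is positive and Hölder of order $\gamma$ near $x$, one can take $\rho\asymp n^{-\gamma/(2\gamma+1)}$. Inside a flat piece, $\rho\asymp n^{-1/2}$. For $f(t)=(1-\gamma)t^{-\gamma}$ on $(0,1)$, one can take $\rho\asymp(nF(x))^{-1/3}$, uniformly in $x\le1/2$ with $nF(x)$ large. The order $\rho$ cannot be improved; see Remark 5.1.

The proof rests on two lemmas. In both, $g$ is convex and continuous, and may equal $+\infty$ at the right endpoint.

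LEMMA 3.1. *For each $q\ge1$ there is $C_q$ such that, for all $m\geq1$ and all convex $g$ on $[0,m]$,*

$$\mathcal W_q\big(\sup(S_m-g),\ \sup(B_m-g)\big)\le C_q .$$

LEMMA 3.2. *Let $0<L\le T$, $r\ge L^{-1/2}$ and $d\in\mathbb R$. Let $g$ be convex on $[0,T]$, with $g(0)=0$ and $|g'-d|\le r+|d|/4$ on $(0,L)$. Then $M=\sup(B_T-g)$ has a density satisfying*

$$\varphi(y)\le C\{r+d^+P(M\ge y)+\min(d^-,y/L)\},\qquad y>0.$$

PROOF OF THEOREM 3.1. We may assume $\rho\le1/4$. Both estimators are nonnegative, so it suffices to compare their distribution functions at $a>0$. Put $L=\rho^{-2}$, $T_-=p$, $T_+=n-p$ and $\delta=g_a'(p+)$. By admissibility, $T_\pm\ge L$ and
$$|g_a'-\delta|\le\rho(1+\delta)\le\rho+|\delta|/4\quad\text{on }(p-L,p+L).$$

Couple $S_n(p)$ with $B_n(p)=(T_-T_+/n)^{1/2}\xi$ by (P2), and let $\mathcal G$ be generated by $\xi$. Given $\mathcal G$, the variables $M_-$ and $M_+$ are independent. They are distributed as $\sup(B_{T_\pm}-g_\pm)$, where

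$$g_\pm(t)=g_a(p\pm t)-g_a(p)+tB_n(p)/T_\pm .$$

Since $|B_n(p)|/T_\pm\le|\xi|\rho$, Lemma 3.2 applies with $r=(1+|\xi|)\rho$ and $d=\pm\delta$.

Let $m_\pm$ be the numbers of observations on the two sides of $x$. Given $\mathcal G$, the two parts of $S_n$ are independent rescaled copies of $S_{m_\pm}$, plus linear functions. Apply Lemma 3.1, and then adjust the linear function and the variance of the bridge. This bounds the conditional $\mathcal W_4$-distance between $\hat M_\pm$ and $M_\pm$ by

$$C\big(1+|S_n(p)-B_n(p)|+|\sqrt{m_\pm}-\sqrt{T_\pm}|\big).$$

Use conditional quantile couplings, independently on the two sides, and put $\Delta_\pm=|\hat M_\pm-M_\pm|$. Then $\|\Delta_\pm\|_4\le C$ by (P2). By (2.1),

$$|P(\hat f_n(x)\le a)-P(\tilde f_n(x)\le a)|\le\sum_\pm P(|M_+-M_-|\le2\Delta_\pm).\tag{3.1}$$

We claim that, given $\mathcal G$, each term on the right is at most $Cr(1+E[\Delta_\pm^2\mid\mathcal G])$. The theorem then follows on taking expectations.

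Work conditionally on $\mathcal G$, and let $\varphi_\pm$ be the densities of $M_\pm$. The pair $(M_\pm,\Delta_\pm)$ is independent of $M_\mp$. If $|\delta|\le4r$, then $\varphi_\pm\le Cr$ and the claim follows. Otherwise, by symmetry, assume $\delta>4r$. Then $g_+'\ge\delta/2$ everywhere and $g_-(L)\le-\delta L/2$. By (P1), $P(M_+\ge y)\le e^{-\delta y}$. Moreover, $V=(\delta L/2-M_-)^+$ satisfies $EV^2\le EB_{T_-}(L)^2\le L$. Lemma 3.2 gives

$$\varphi_-(y)\le C(r+y/L),\qquad \varphi_+(y)\le C(r+\delta e^{-\delta y}).$$

The term with $\Delta_+$ is thus at most $CE[\Delta_+\{r+(M_++\Delta_+)/L\}]$. This suffices, because $\|M_+\|_2\le C/\delta\le C\sqrt L$.

For the other term, consider $y\ge (M_--2\Delta_-)^+$. If $y\ge\delta L/4$, then $\delta e^{-\delta y}\le CL^{-1/2}$. If not, then $\delta\le4(V+2\Delta_-)/L$. The term is therefore at most $CE[\Delta_-\{r+(V+\Delta_-)/L\}]$, which proves the claim. □

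**4. Chernoff's approximation.** The next result has an absolute constant, so both $f$ and $x$ may depend on $n$.

THEOREM 4.1. (i) *Let $f(x)>0>f'(x)$ and $0<r\le f(x)/|f'(x)|$. Suppose that $|f'(t)-f'(x)|\le|f'(x)||t-x|/r$ for all $t>0$ with $|t-x|<r$. Put $h=\{4f(x)/(nf'(x)^2)\}^{1/3}$, and let $Z_n$ be the left-hand side of (1.1). Then*

$$d_K(Z_n,Z)\le C\big(h/r+e^{-\sqrt{x/h}}\big).$$

(ii) *Fix $f$ and $x$, with $f(x)>0>f'(x)$ and $f$ twice continuously differentiable near $x$. Then $d_K(Z_n,Z)=O(n^{-1/3})$. There is an absolute constant $C_0$ such that $d_K(Z_n,Z)\asymp n^{-1/3}$ whenever $f(x)|f''(x)|>C_0f'(x)^2$.*

After Theorem 3.1, only Gaussian processes remain to be compared. For $L>0$ put $\mu=L/n$, and on $I_n=[-p/L,(n-p)/L]$ define

$$W^\mu(s)=\frac{B_n(p+Ls)-B_n(p)}{\sqrt L},\qquad \Psi_a(s)=\frac{g_a(p+Ls)-g_a(p)}{\sqrt L}.$$

The covariance of $W^\mu$ is that of $W$ minus $\mu st$, and

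$$\Psi_a'(s)=\sqrt L\{a/f(t)-1\},\qquad\text{where }F(t)=F(x)+\mu s.\tag{4.1}$$

By (2.1), $P(\tilde f_n(x)\le a)=P(\arg\max(W^\mu-\Psi_a)\le0)$.

LEMMA 4.1. *Let $\psi(s)=s^2$ on $I=\mathbb R$, or let $\psi(s)=\kappa\int_0^s\{(1+u)^k-1\}\,du$ on $I=[-1,\infty)$, with $\kappa>0$ and $k\geq1$. Let $K\geq1$, $0<\varepsilon<1$ and $R_*=\log^2(1/\varepsilon)$, and let $a(z)$ be increasing. Suppose that $\mu\le K\varepsilon$, that $I_n$ and $I$ agree on $[-R_*,R_*]$, and that for $|z|\le R_*$ and almost all $s\in I\cap[-R_*,R_*]$,*

$$a(z)>0,\qquad|\Psi_{a(z)}'(s)-\psi'(s)-z|\le K\varepsilon(1+|s|+|z|)^K .$$

*Then, with $C$ depending only on $K$ and $\psi$,*

$$\sup_z\Big|P(\tilde f_n(x)\le a(z))-P\Big(\arg\max_{s\in I}\{W(s)-\psi(s)-zs\}\le0\Big)\Big|\le C\varepsilon .$$

PROOF OF THEOREM 4.1. (i) We prove a slightly more flexible statement, which is needed in Section 5. Let $b>0$, $h=\{4f(x)/(nb^2)\}^{1/3}$ and $R_*=\log^2(1/\varepsilon)$. Assume that

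$$x\ge hR_*,\qquad f(x)h+\frac{bh}{f(x)}\le K\varepsilon,\qquad |f'(x+h\sigma)+b|\le K\varepsilon b(1+|\sigma|)\tag{4.2}$$

for $-R_*<\sigma\le2R_*$. We show that

$$d_K\big(n^{1/3}(4f(x)b)^{-1/3}\{\hat f_n(x)-f(x)\},\,Z\big)\le C_K\varepsilon.\tag{4.3}$$

We may assume that $\varepsilon$ is small. Take $L=nf(x)h$, so that $2L^{-1/2}=bh/f(x)$. For $t=x+h\sigma$ in (4.1),

$$f(t)/f(x)=1-2L^{-1/2}\sigma\{1+O(\varepsilon(1+|\sigma|))\},\qquad s=\sigma\{1+O(\varepsilon|\sigma|)\}.$$

Thus $\rho=5L^{-1/2}$ is admissible. With $a(z)=f(x)(1+zL^{-1/2})$ we get
$$\Psi'_{a(z)}(s)=2s+z+O(\varepsilon(1+|s|+|z|)^2).$$
The maximizer of $W(s)-s^2-zs$ is distributed as $Z-z/2$. Hence (4.3) follows from Theorem 3.1 and Lemma 4.1.

For (i), take $b=|f'(x)|$ and $\varepsilon=h/r+e^{-\sqrt{x/h}}$, which we may assume small. Since $f\ge f(x)/2$ on $[x,x+r/4]$, we have $f(x)\le8/r$. The conditions (4.2) follow.

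(ii) The upper bound is a case of (i). The lower bound is proved in Section 6, after Lemma 4.1. □

**5. Behavior near zero.** We impose the conditions of [10], which are needed only near zero:

(C) $0<f(0)=f(0+)<\infty$. For some $k\ge1$, $f$ is $k$ times differentiable on an interval $(0,t_0)$, with $f^{(i)}(0+)=0$ for $1\le i<k$ and $-\infty<f^{(k)}(0)=f^{(k)}(0+)<0$.

Choose a concave increasing function $\omega$, with $\omega(0+)=0$ and $\omega(t)\ge t$, such that $|f^{(k)}(t)-f^{(k)}(0)|\le\omega(t)$ near zero. Such a function always exists, and $\omega(t)=Ct$ will do if $f^{(k)}$ is Lipschitz.

For $c>0$ let $x=x_n=cn^{-\alpha}$, and put

$$T_n=\sqrt{nx/f(0)}\,\{\hat f_n(x)-f(x)\}.$$

Let $D(\kappa)-\kappa$ be the slope at 1 of the LCM on $[0,\infty)$ of $W(t)-\kappa t^{k+1}/(k+1)$. The variable $D=D(0)$ is positive, with distribution function $G$ given by

$$1-G(z)=2\int_z^\infty(1-z^2/v^2)\phi(v)\,dv,\qquad z>0,$$

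where $\phi$ is the standard normal density; see [6]. In particular, $(1+z)G'(z)$ is bounded. In this section constants may depend on $f$, $c$, $\alpha$ and $\omega$.

THEOREM 5.1. *Suppose that* (C) *holds.*

(i) *For $1/(2k+1)<\alpha<1$,*
$$d_K(T_n,D)\asymp n^{-(1-\alpha)/2}+n^{-(\alpha-1/(2k+1))/2}.$$
*If $\alpha>1/2$, then for each $z>0$,*
$$P(T_n\le z)=G(z)+\frac{2z(1-G(z))-z^2G'(z)+o(1)}{6\sqrt{nf(0)x}}.\tag{5.1}$$

(ii) *For $\alpha=1/(2k+1)$ and $\kappa=c^{k+1/2}|f^{(k)}(0)|/(k!\sqrt{f(0)})$,*
$$d_K(T_n,D(\kappa))=O(\omega(n^{-\alpha})).$$

(iii) *For $0<\alpha<1/(2k+1)$ and $A=|4f(0)f^{(k)}(0)c^{k-1}/(k-1)!|^{-1/3}$,*
$$d_K\big(An^{(1+\alpha(k-1))/3}\{\hat f_n(x)-f(x)\},Z\big)=O\big(\omega(n^{-\alpha})+(k-1)n^{-(1-(2k+1)\alpha)/3}\big).$$

Up to Brownian scaling, the three limits are those of [10]. We do not claim lower bounds in (ii) and (iii).

PROOF. *Upper bound in* (i). Put
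$$h=n^{-1/(2k+1)},\qquad H=F(h)/F(x),\qquad T=1/F(x),\qquad\eta=H^{-1/2}.$$
The asserted order is $p^{-1/2}+\eta$. Since $\sqrt p\,x^k\to0$, the value $\rho=p^{-1/2}$ is admissible for large $n$. By Theorem 3.1, it suffices to prove the bound $C\eta$ with $\tilde f_n$ in place of $\hat f_n$.

For $4\le u\le T$, let $D_u$ and $D_u^\circ$ be the slopes at 1 of the LCMs on $[0,u]$ of $W$ and $B_T$, respectively. Clearly $D_u\le D$. For $z>0$ put $Y(t)=W(t)-zt$. By switching and independence of increments,

$$P(D_u\le z<D)\le P\Big(\sup_{[1,u/2]}Y\le\sup_{[0,1]}Y\Big)\,P\Big(\sup_{[u,\infty)}Y\ge Y(u/2)\Big).$$

Condition on the path up to time 1 and on $W(u/2)$. By (P1), the first factor is at most $C(1+z)^2(z+u^{-1/2})$. By (P4), the second is at most $e^{-z^2u/8}$. Hence $d_K(D_u,D)\le Cu^{-1/2}$. On $[0,T]$ we have $W(t)=B_T(t)+\xi t/\sqrt T$, so $D_u=D_u^\circ+\xi/\sqrt T$. Then (P5) yields

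$$d_K(D_u^\circ,D)\le Cu^{-1/2}.\tag{5.2}$$

Let $z\ge0$ and $a=f(x)+z\sqrt{f(0)/(nx)}$. After rescaling, $P(\tilde f_n(x)\le a)$ is the probability that $B_T-\Psi$ is maximal in $[0,1]$. Here $\Psi(0)=0$, and $\Psi'(s)=\sqrt p\{a/f(t)-1\}$ for $F(t)=sF(x)$. We have $\Psi'\ge z_1=\sqrt p\{a/f(0)-1\}$ everywhere, and $\Psi'\le z_2=\sqrt p\{a/f(h)-1\}$ on $[0,H]$. Therefore

$$P(D_T^\circ\le z_1)\le P(\tilde f_n(x)\le a)\le P(D_H^\circ\le z_2).$$

Since $\sqrt p\,h^k\asymp\eta$, both $z_i$ equal $z+O(\eta(1+z))$. Now (5.2) gives the bound $C\eta$ for $z\geq0$. For $z<0$ it follows by monotonicity, because $G(0)=0$.

*Lower bound in* (i), *for $\alpha<(k+1)/(2k+1)$.* In this range $p^{-1/2}=o(\eta)$. Take $a=f(x)$. For large $n$ we have $\Psi'\ge-1$ on $[0,1]$, $\Psi'\ge0$ on $[1,T]$, and $\Psi'\ge c_1\eta$ on $[H,T]$, with $c_1>0$. Thus $\Psi(s)\ge-1+c_1\eta(s-H)^+$.

The event $\{-3\le B_T(1)\le-2,\ B_T(H)\le-2\sqrt H\}$ has probability bounded away from zero. Condition on these two values. By (P1), $B_T$ stays below $-1+c_1\eta(s-H)^+$ on $[1,H]$ with probability at least $c_2\eta$, and independently on $[H,T]$ with probability at least $c_2>0$. In that case $B_T-\Psi$ is maximal in $[0,1]$. Theorem 3.1 now gives
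$$P(T_n\le0)\ge c_3\eta-Cp^{-1/2},$$
with $c_3>0$, whereas $G(0)=0$.

*Proof of* (5.1). Let $\alpha>1/2$, fix $z>0$, and put $L=nf(0)x$ and $a=f(x)+z\sqrt{f(0)/(nx)}$. Since $nx^{k+1}$ tends to zero polynomially, $p=L+o(1)$, and
$$g_a'=zL^{-1/2}+o(1/L)\quad\text{uniformly on }[0,p\log^2n].$$
By convexity, (P3) and (P4), the maximizer of $S_n-g_a$ lies outside this window with probability $o(1/n)$. On the window, the total variation distance between $S_n$ and $\Pi-\mathrm{id}$ is at most $(p/n)\log^2n=o(L^{-1/2})$; see [3].

Let $\tau_\delta$ maximize $\Pi(t)-(1+\delta)t$ on $[0,\infty)$. Up to $o(L^{-1/2})$, the probability $P(T_n>z)$ thus lies between two values of $P(\tau_\delta>p)$, both with $\delta=zL^{-1/2}+o(1/L)$.

Put $\lambda=1/(1+\delta)$. We use two classical facts [14]. First, $\Pi(t)\le t/\lambda$ for all $t$ with probability $1-\lambda$. Second, $1+\Pi(t)-t/\lambda$ first reaches zero at time $\lambda N$, where $P(N=j)=e^{-\lambda j}(\lambda j)^{j-1}/j!$ for $j\geq1$. Looking forward and backward from a Poisson point at $u$, we find that $\tau_\delta$ has density $(1-\lambda)P(\lambda N>u)$ on $(0,\infty)$. With $\gamma=\lambda-1-\log\lambda$, Stirling's formula gives

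$$P(\tau_\delta>p)=(1-\lambda)\sum_j\Big(j-\frac p\lambda\Big)^+\frac{e^{-\gamma j}}{\sqrt{2\pi}\,j^{3/2}}\{1+O(1/L)\}.$$

The summand, as a function of real $j$, has total variation $O(L^{-1/2})$. Replace the sum by an integral and substitute $v^2=2\gamma j$ to obtain

$$P(\tau_\delta>p)=\frac{1-\lambda}{\sqrt{2\gamma}}\Big\{1-G\big(\sqrt{2\gamma p/\lambda}\big)\Big\}+O(1/L).$$

Here $(1-\lambda)/\sqrt{2\gamma}=1-\delta/3+O(1/L)$ and $\sqrt{2\gamma p/\lambda}=z(1-\delta/6)+o(L^{-1/2})$. This proves (5.1).

The coefficient in (5.1) is positive for small $z$. This gives the lower bound in (i) for $\alpha\ge(k+1)/(2k+1)$, where $\eta=O(p^{-1/2})$.

(ii) Take $L=p$, $\varepsilon=\omega(x)$ and $a(z)=f(x)+z\sqrt{f(0)/(nx)}$. The interval $I_n$ starts at $-1$, and $\mu=F(x)=O(\varepsilon)$. Taylor's formula gives
$$f(t)=f(0)+f^{(k)}(0)t^k\{1+O(\omega(t))\}/k!,$$
and $\omega(t)\le\varepsilon\max(1,t/x)$ by concavity. For $-1<s\le R_*$, the point $t$ in (4.1) equals $x(1+s)\{1+O(x(2+s)^k)\}$. Since $\sqrt n\,x^{k+1/2}=c^{k+1/2}$, we get, for some $K$,

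$$\Psi'_{a(z)}(s)=z+\kappa\{(1+s)^k-1\}+O(\varepsilon(1+|s|+|z|)^K).$$

Lemma 4.1 applies, and by switching its limiting probability is $P(D(\kappa)\le z)$. Finally, a multiple of $p^{-1/2}\asymp x^k=O(\varepsilon)$ is admissible, so Theorem 3.1 completes the proof.

(iii) Define $b$ by $f(x)b=f(0)|f^{(k)}(0)|x^{k-1}/(k-1)!$. The corresponding $h$ in (4.2) satisfies $h/x\asymp n^{-(1-(2k+1)\alpha)/3}$. Put $\varepsilon=\omega(x)+(k-1)h/x$. Then $\varepsilon\ge x$ and $hR_*=o(x)$. For $t\le2x$,
$$f'(t)=-b(t/x)^{k-1}\{1+O(\omega(x))\}.$$
Hence (4.2) holds, and (4.3) is the assertion. □

REMARK 5.1. For $\alpha>(k+1)/(2k+1)$, the proof shows that $d_K(\hat f_n(x),\tilde f_n(x))\asymp p^{-1/2}=\rho$. Thus the order in Theorem 3.1 is attained.

REMARK 5.2. In the setting of part (i), the oracle rate in [8] is $n^{-(1-\alpha)/2}+n^{-((2k+1)\alpha-1)/2}$. For $\alpha<(k+1)/(2k+1)$, the NPMLE does not achieve it. The reason is that the limit $D$ is positive, whereas $\hat f_n(x)\le f(x)$ has probability of order $\eta$.

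**6. Proofs.** We begin with an embedding that keeps the spatial error small, at the price of a small change of time. Put $w_m(y)=(1+m)/(1+my)$.

LEMMA 6.1. *Let $q\ge1$ and $0<\epsilon\le1/4$. For each $m\geq1$ one can construct a uniform sample $V_1<\dots<V_m$ on $[0,1]$, a standard Brownian bridge $\beta$, and a variable $\Gamma$ with $\|\Gamma\|_q\le C_{q,\epsilon}$, having the following property. Let $\nu(y)=\#\{i:V_i\le y\}-my$. Every $y\in[0,1]$ has a partner $y'\in[0,1]$, and every $y'$ has a partner $y$, such that*

$$|\nu(y)-\sqrt m\beta(y')|+\sqrt m|y-y'|\le\Gamma\min\{w_m(y),w_m(y')\}^\epsilon.\tag{6.1}$$

PROOF. Let $X$ be Brownian motion started at $m$, and define $\beta$ by
$$\sqrt m\beta(y)=y\{X(m(1-y)/y)-m\}.$$
Run $X$ through stages $k=m,\dots,1$. Stage $k$ starts at time $\theta_k$, with $\theta_m=0$. It ends at the first time $\theta_{k-1}$ at which $X\le(1-1/k)\bar X$, where $\bar X$ is the running maximum within the stage. Let $k/V_k$ be the final value of this maximum, and put $V_{m+1}=1$. Then $X(\theta_k)=k/V_{k+1}$.

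During stage $k$, the process $\bar X^k-k\bar X^{k-1}(\bar X-X)$ is a local martingale [1], and it vanishes at the end of the stage. Optional stopping shows that $V_k/V_{k+1}$ is independent of the past at $\theta_k$ and has distribution function $v^k$. Hence the $V_k$ are uniform order statistics.

By scaling, $\theta_{k-1}-\theta_k=\zeta_k/V_{k+1}^2$. Here $\zeta_k$ is independent of the past at $\theta_k$, and is distributed as the duration of a stage $k$ started from $k$. Such a stage stays above $k-1$ and has maximum $kU^{-1/k}$, with $U$ uniform. Fix $s\geq2$. For $k\ge k_0(s)$, the Burkholder–Davis–Gundy inequality gives $\|\zeta_k\|_s\le C_s$, and Wald's identity gives $E\zeta_k=k/(k-2)$. The moments of the beta distribution give $\|V_{k+1}^{-2}-m^2/k^2\|_s\le C_sm^2k^{-5/2}$. Now

$$m+\theta_k-\frac{m^2}k=\sum_{j>k}\frac{\zeta_j-E\zeta_j}{V_{j+1}^2}+\sum_{j>k}\Big\{\frac{E\zeta_j}{V_{j+1}^2}-\frac{m^2}{j(j-1)}\Big\}.$$

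Apply the inequalities of Doob and Burkholder to the first sum, and Minkowski's inequality to the second. For $i\ge k_0$ this yields
$$\Big\|\max_{k\ge i}|m+\theta_k-m^2/k|\Big\|_s\le C_sm^2i^{-3/2}.$$
The standard maximal inequalities also give $\|\sup_{y\le i/m}(|\nu(y)|+\sqrt m|\beta(y)|)\|_s\le C_s\sqrt i$ for $1\le i\le m$.

Put $\eta=\epsilon/8$. Summing over dyadic $i$, we obtain $\Gamma_0\ge1$ with $\|\Gamma_0\|_s\le C_{s,\epsilon}$ such that, for all $y$ and all $k_0\le k\le m$,

$$|\nu(y)|+\sqrt m|\beta(y)|\le\Gamma_0\sqrt{1+my}\;w_m(y)^\eta,\qquad \Big|\frac{k(m+\theta_k)}{m^2}-1\Big|\le\frac{\Gamma_0(m/k)^\eta}{\sqrt k}.\tag{6.2}$$

Take $\Gamma=C\Gamma_0^{1+1/(2\eta)}$, with $s$ large enough that $\|\Gamma\|_q$ is bounded. The first bound in (6.2) proves (6.1) with $y'=y$ in each of three cases: $m$ is bounded; $\Gamma_0>m^\eta$; or $my\le m^\epsilon$. In the last case we use that $\sqrt{1+my}\le Cw_m(y)^{\epsilon-\eta}$.

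It remains to consider large $m$ with $\Gamma_0\le m^\eta$. To a time $\theta$ in a stage $k\ge m^\epsilon/2$, associate the partners

$$y=k/\bar X(\theta)\in[V_k,V_{k+1}],\qquad y'=m/(m+\theta).$$

Put $\lambda=\Gamma_0(m/k)^\eta$. Then $\lambda/\sqrt k\le Cm^{-\epsilon/4}$. Since $|k-my-\nu(y)|\le1$, the bounds (6.2) show first that $my/k$ and $my'/k$ tend to 1 uniformly, and then that

$$|my-k|+|my'-k|\le C\lambda\sqrt k .$$

In particular, both $y$ and $y'$ sweep out $[m^{\epsilon-1},1]$ as $\theta$ varies. The stopping rule gives
$$|y(X(\theta)-m)-(k-my)|=y(\bar X(\theta)-X(\theta))\le1.$$
Since $\sqrt m\beta(y')=y'(X(\theta)-m)$, it follows that

$$|\nu(y)-\sqrt m\beta(y')|\le2+|y'/y-1|(|k-my|+1)\le C\lambda^2 .$$

Also $\sqrt m|y-y'|\le C\lambda$. This proves (6.1). □

PROOF OF LEMMA 3.1. Write $S=S_m$ and $B=B_m$, and let $t_0$ minimize $g$. We describe the construction to the right of $t_0$. To the left we reverse time. This changes the sign of the jumps, and all the estimates below hold for either sign.

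*Step 1: a partition.* As long as $t_j<m$ and $g'(t_j+)<1$, define

$$t_{j+1}=\sup\{t\in(t_j,m]:g'(t-)^2(t-t_j)\le1\},\qquad\ell_j=t_{j+1}-t_j,\qquad I_j=[t_j,t_{j+1}].$$

Then $0\le g'\le\ell_j^{-1/2}$ inside $I_j$, and $g'\ge\ell_j^{-1/2}$ to the right of $I_j$. Thus the $\ell_j$ are nonincreasing, and all but the last exceed 1. The construction stops at an index $J$, and $g'\ge1$ inside the remaining interval $I_J=[t_J,m]$.

Let $A_j$ be the event that $\sup_{[t_j,m]}Y\ge\sup_{[t_0,t_j]}Y$. We claim that, for both $Y=S-g$ and $Y=B-g$,

$$P(A_j)\le Ce^{-cj}.\tag{6.3}$$

These events are monotone. By (P3) we may therefore take $Y=X-g$, with $X$ as in (P4). Since $A_J\subset A_{J-1}$, we may assume $1\le j<J$. Put

$$\kappa_j=\ell_{j-1}^{-1/2}<1,\qquad R_j=\sup_{[t_0,t_j]}Y-Y(t_j),\qquad u_j=Ee^{-\kappa_jR_j/2}.$$

By (P4), $P(A_j)\le u_j$. We have $R_{j+1}\ge R_j-\{Y(t_{j+1})-Y(t_j)\}$, $R_{j+1}\ge0$ and $\kappa_{j+1}\ge\kappa_j$. Consequently, for $j+1<J$,

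$$u_{j+1}\le u_je^{-\kappa_j^2\ell_j/4}=u_j\exp\{-(\kappa_j/\kappa_{j+1})^2/4\}.\tag{6.4}$$

Because $g$ is nondecreasing, we also have $R_j\ge\sup_{s\le\ell_0}\{X(t_j-s)-X(t_j)\}$. The second bound in (P4) gives

$$u_j\le C(1+1/\kappa_j)/\sqrt{\ell_0}\le C\kappa_1/\kappa_j.\tag{6.5}$$

If at least half of the ratios $\kappa_{i+1}/\kappa_i$, $1\le i<j$, are at most 2, then (6.4) gives $u_j\le e^{-(j-1)/32}$. Otherwise (6.5) gives $u_j\le C2^{-(j-1)/2}$. This proves (6.3).

*Step 2: coupling at the partition points.* Couple $S(t_0)$ and $B(t_0)$ by (P2), and proceed outward. Given what has been constructed up to $t_j$, let $N$ be the number of sample points to the right of $t_j$. Put $r=m-t_j$ and $\pi=\ell_j/r$. The number $m_j$ of points in $I_j$ is conditionally binomial$(N,\pi)$, and

$$S(t_{j+1})=(1-\pi)S(t_j)+(m_j-N\pi),\qquad B(t_{j+1})=(1-\pi)B(t_j)+\sqrt{r\pi(1-\pi)}\,\xi .$$

Couple $m_j$ with the new normal variable $\xi$ by (P2). Since $\|\sqrt N-\sqrt r\|_s\le C_s$, the errors $d_j=|S(t_j)-B(t_j)|$ satisfy $\|d_j\|_s\le C_s(j+1)$ for every $s$.

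*Step 3: coupling within the intervals.* Condition on the values at all partition points. For $j<J$, parametrize $I_j$ by $y=(t_{j+1}-t)/\ell_j$. After subtracting linear interpolations, $S$ is a copy of $\nu$ based on $m_j$ points, and $B$ is a copy of $\sqrt{\ell_j}\beta$. This holds up to a sign and the convention at jumps. Couple these by Lemma 6.1 with $\epsilon=1/(32q)$, independently on different intervals. If $m_j=0$, take $y'=y$. On $I_J$, take the two processes conditionally independent.

Put $\chi=|\sqrt{m_j}-\sqrt{\ell_j}|$, and let $w$ be the minimum in (6.1). For partners $y,y'$, corresponding to times $t,t'$, we have $\sqrt{\ell_j}|y-y'|\le\Gamma w^\epsilon+\chi$. Using $|g'|\le\ell_j^{-1/2}$, we obtain

$$|(S-g)(t)-(B-g)(t')|\le1+d_j+d_{j+1}+\chi\sup|\beta|+\Big(2+\frac{|B(t_{j+1})-B(t_j)|}{\sqrt{\ell_j}}\Big)(\Gamma w^\epsilon+\chi).\tag{6.6}$$

Let $\tau$ maximize $S-g$ or $B-g$ over $I_j$, and let $y_\tau$ be its parameter. If $t_{j+1}-\tau\le v$, the supremum over the last $v$ units of $I_j$ is at least the supremum over the rest. This is a monotone event. Since $g$ is nondecreasing, (P3) and (P4) show that for $v\le\ell_j/2$,
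$$P(t_{j+1}-\tau\le v)\le\frac{C(1+E\sup_{s\le v}X(s))}{\sqrt{\ell_j-v}}\le C\sqrt{\frac{1+v}{\ell_j}}.$$
Hence $P(w_{\ell_j}(y_\tau)>u)\le Cu^{-1/2}$, and $Ew_{\ell_j}(y_\tau)^{1/4}\le C$. Moreover,
$$w_{m_j}\le w_{\ell_j}\max\{1,(1+m_j)/(1+\ell_j)\},$$
and the last factor has bounded moments of all orders.

Apply (6.6) at each of the two maximizers and use Hölder's inequality. We find that
$$e_j=\Big|\sup_{I_j}(S-g)-\sup_{I_j}(B-g)\Big|\quad\text{satisfies}\quad\|e_j\|_{2q}\le C_q(j+1).$$
This also holds for $j=J$. Indeed, $g'\ge1$ there, so by (P3) and (P4) each supremum exceeds the value at $t_J$ by an amount with exponential tails.

Finally, suppose that the larger of the two global suprema is attained in $I_j$. Then $A_j$ occurs for the corresponding process, and the two suprema differ by at most $e_j$. Summing over both sides of $t_0$, and using (6.3) and the Cauchy–Schwarz inequality,

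$$\|\sup(S-g)-\sup(B-g)\|_q\le C_q\sum_{j\ge0}(j+1)e^{-cj/(2q)}.\qquad\square$$

PROOF OF LEMMA 3.2. Put $Y=B_T-g$. Since $g'(0+)$ is finite, $M>0$ almost surely. For $y>0$, on the event $\{M\geq y\}$, let $\theta$ and $\theta'$ be the first and last times at which $Y\ge y$. Then $\theta\le L/2$ or $\theta'>L/2$.

In the first case, condition on the path up to $\theta$ and on $B_T(L)$. Since $g$ lies below its chord on $[\theta,L]$, (P1) bounds the conditional probability of $M\le y+\epsilon$ by $4\epsilon(y+\epsilon-Y(L))^+/L$.

In the second case, $\theta'$ is a stopping time for the reversed bridge. Condition on the path after $\theta'$ and use the chord on $[0,\theta']$. This gives the bound $2\epsilon(y+\epsilon)/\theta'$.

It follows that the distribution function of $M$ is locally Lipschitz, and

$$\varphi(y)\le\frac4LE[(y-Y(L))^+;\theta\le L/2]+2E[y/\theta';\theta'>L/2].$$

On $\{\theta\le L/2\}$,
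$$y-Y(L)=Y(\theta)-Y(L)\le2\sup_{[0,L]}|B_T|+L(r+5d^+/4).$$
So the first term is at most $C\{r+d^+P(M\ge y)\}$.

The second term is at most $4y/L$. Since $g'\ge-r-5d^-/4$ everywhere, we also have
$$y/\theta'\le Y(\theta')/\theta'\le\sup_{t\ge L/2}|B_T(t)|/t+r+5d^-/4.$$
The process $B_T(t)/t$ is a reversed martingale, so the supremum has mean at most $CL^{-1/2}$. Hence the second term is also at most $C(r+d^-)$. □

PROOF OF LEMMA 4.1. We may assume that $\varepsilon$ is small. Let $P_1$ and $P_0$ be the laws of $W^\mu-\Psi_{a(z)}$ and $W(s)-\psi(s)-zs$. Let $\mathcal E$ be the event that the maximizer is nonpositive, and $\mathcal E_R$ the same event for the path restricted to $[-R,R]$.

Choose a constant $A\geq4$ such that, with $R_0=A(1+|z|)$,
$$\operatorname{sign}(s)\{\psi'(s)+z\}\ge2\quad\text{for } s\in I,\ |s|\ge R_0/2.$$
First let $z$ be such that $R_0\le R_*/2$. By the hypothesis and convexity, $\operatorname{sign}(s)\Psi_{a(z)}'(s)\ge1$ for $|s|\geq R_0/2$. Then (P3) and (P4) give

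$$P_i(\mathcal E\triangle\mathcal E_R)\le Ce^{-cR},\qquad R\ge R_0,\quad i=0,1.$$

Compare the supremum on one side of 0 with the value at $\mp1$ on the other. By (P4), $P_0(\mathcal E^c)\le Ce^{-cz}$ for $z\ge0$, and $P_0(\mathcal E)\le Ce^{-c|z|}$ for $z\le0$.

Let $R_j=2^jR_0$, as long as $R_j\le R_*$. Let $\Lambda_j$ be the likelihood ratio of $P_1$ to $P_0$ on $J_j=I\cap[-R_j,R_j]$. On this interval, $dW^\mu$ is white noise except that its coordinate along the normalized constant function has variance $1-\mu|J_j|$. A direct Gaussian computation yields

$$E_0\Lambda_j^2\le(1-\mu^2|J_j|^2)^{-1/2}\exp\int_{J_j}(\Psi'_{a(z)}-\psi'-z)^2\,ds .$$

Thus $\|\Lambda_j-1\|_2\le C\varepsilon R_j^{K+1}$. By telescoping,

$$P_1(\mathcal E)-P_0(\mathcal E)=E_0[(\Lambda_0-1)1_{\mathcal E_{R_0}}]+\sum_{j\ge1}E_0[(\Lambda_j-1)(1_{\mathcal E_{R_j}}-1_{\mathcal E_{R_{j-1}}})]+O(e^{-cR_*}).\tag{6.7}$$

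Up to sign, the first term is unchanged if the event is replaced by its complement. By the Cauchy–Schwarz inequality, the term with index $j\geq0$ is therefore at most $C\varepsilon R_j^{K+1}e^{-cR_j}$ in absolute value. The total is $O(\varepsilon)$, uniformly in $z$.

The remaining values of $z$ are covered by monotonicity. At the two ends of the range just considered, the limiting probability is within $Ce^{-cR_*}=O(\varepsilon)$ of 0 or 1. □

PROOF OF THE LOWER BOUND IN THEOREM 4.1(ii). Use the notation of the preceding proof, with $L=nf(x)h$, $z=0$, $a=f(x)$ and $\varepsilon\asymp h$. A second-order expansion in (4.1) shows that, locally uniformly,

$$\frac{\Psi_a'(s)-2s}{h}\to\lambda s^2,\qquad\lambda=\frac{3|f'(x)|}{f(x)}-\frac{f''(x)}{|f'(x)|}.$$

Since $\mu=f(x)h$, for fixed $j$ we have, in $L_2(P_0)$,

$$\frac{\Lambda_j-1}h\to-\lambda\int_{J_j}s^2\,dW+\frac{f(x)}2\Big\{|J_j|-\Big(\int_{J_j}dW\Big)^2\Big\}.$$

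The second summand has mean zero and is invariant under the reflection $W(s)\mapsto W(-s)$. This reflection exchanges each $\mathcal E_R$ with its complement, so that summand contributes nothing. Dominated convergence in (6.7) gives

$$P(\tilde f_n(x)\le f(x))=\tfrac12+\gamma\lambda h+o(h),\qquad\gamma=-\lim_jE\Big[1_{\mathcal E_{R_j}}\int_{J_j}s^2\,dW\Big].$$

Adding a nondecreasing function to $W$ can only decrease the indicator of $\mathcal E_R$. Hence $-E[1_{\mathcal E_R}\int v\,dW]\ge0$ for every bounded $v\ge0$ of compact support, and
$$\gamma\ge-E\Big[1_{\mathcal E}\int_0^1s^2\,dW\Big].$$
Given the noise orthogonal to $s^21_{[0,1]}$, the indicator of $\mathcal E$ is a nonincreasing function of $\int_0^1s^2dW$. It equals 1 for large negative values and 0 for large positive values. Thus $\gamma$ is a positive absolute constant.

Theorem 3.1, with $\rho=5L^{-1/2}$, now gives

$$d_K(Z_n,Z)\ge\Big|P(\hat f_n(x)\le f(x))-\tfrac12\Big|\ge h\Big\{\gamma|\lambda|-C\frac{|f'(x)|}{f(x)}+o(1)\Big\}.$$

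The expression in braces has a positive limit once $f(x)|f''(x)|/f'(x)^2$ exceeds an absolute constant. □
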